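# Tight deterministic streaming bounds for approximate maximum clique and independent set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the deterministic one-pass space complexity of finding a β-approximate maximum clique or maximum independent set in an n-vertex edge stream is Θ(n²/β). This holds for every β up to n/(272 log n) for cliques, and up to n/log⁵ n for independent sets. The previous bound for these problems, due to Diddapur, was Ω(n²/(β log n)) for β ≤ √n/(36 log n). We also determine the deterministic tradeoff between passes and space up to logarithmic factors, even for algorithms that only estimate the optimum value.

## 1. Introduction

The edges of a graph on V = [n] arrive one at a time. A stream is *simple* if it has no deletions and no repeated edges. A deterministic algorithm with S ≥ 1 bits of space has at most 2^S states and arbitrary transition functions. Its output is a function of its final state.

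Let OPT be the clique number ω or the independence number α, and let β ≥ 1. A *β-approximation* outputs a clique, respectively an independent set, of size at least OPT/β. A *β-estimator* only outputs a number in [OPT/β, OPT]. Logarithms are to base 2, we write L = log n, and n is sufficiently large throughout.

### Previous results

Halldórsson, Sun, Szegedy and Wang [HSSW12] showed that the randomized one-pass complexity is n²/β² up to logarithmic factors, for β ≤ n^{1−γ} with γ > 0 fixed. See also [BLSVY18].

The best deterministic algorithm is folklore. Split V into ⌊β⌋ nearly equal intervals, store the adjacency matrix of each, and return the best solution inside one interval. This uses O(n²/β) bits, even with deletions. Dividing the intervals among P ≤ β passes reduces the space to O(n²/(βP) + log n).

Diddapur [Did26] proved a deterministic one-pass lower bound of Ω(n²/(β log n)) for both problems, provided β ≤ √n/(36 log n). Ye [Ye25] proved deterministic lower bounds for the related problem of finding independent sets whose size is measured against the maximum degree.

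### New results

Our first two theorems remove the logarithmic loss and extend the range from about √n to nearly n. They show that the folklore algorithm is optimal up to an absolute constant.

**Theorem 1.** For 1 ≤ β ≤ n/(272 log n), every deterministic one-pass β-approximation for maximum clique on simple streams uses Ω(n²/β) bits.

**Theorem 2.** For 1 ≤ β ≤ n/log⁵ n, every deterministic one-pass β-approximation for maximum independent set on simple streams uses Ω(n²/β) bits.

The third theorem covers several passes and value estimation, neither of which is covered by [Did26].

**Theorem 3.** Consider a deterministic P-pass algorithm with S bits of space. Put Λ = log n in general. If β ≤ n^{1−γ} for a fixed γ > 0, one may instead put Λ = 1, with implied constants depending on γ.

(a) If the algorithm β-estimates ω, or α, on simple streams and β ≤ n/(24 log n), then
$$PS=\Omega\left(\frac{n^2}{\beta\,\Lambda\log n}\right).$$

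(b) If it β-estimates α on insertion-only streams with repeated edges allowed and β ≤ n/8, then
$$PS=\Omega\left(\frac{n^2}{\beta\,\Lambda}\right).$$

We do not obtain tight one-pass bounds outside the ranges of Theorems 1 and 2. For independent sets, Corollary 10 gives Ω(n²/(β log n)) for all β ≤ n/8. That weaker bound can also be derived from Stoeckl's lower bound for finding a missing item [Sto23], Turán's theorem and Lemma 5 below.

**Two parties cannot prove Theorem 2.** The proof in [Did26] uses two-party one-way communication. For independent sets, this method cannot give the bound n²/β much beyond β = √n, because of the following protocol.

Alice repeatedly removes independent sets of size ⌈√n⌉ from her graph. She obtains at most √n sets, and the remaining graph has independence number below √n. She sends the sets using O(n log n) bits. Bob outputs the largest independent set of his graph inside one of her sets, or a single vertex if she sent none. If his output has size t, then α ≤ t√n + √n, so the protocol is a 2√n-approximation.

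Our proof of Theorem 2 therefore uses many adaptive steps.

### Standard tools

If Z is a sum of independent indicator variables with mean μ, then for 0 < δ < 1 and t ≥ μ,
$$\Pr[|Z-\mu|>\delta\mu]\le 2e^{-\delta^2\mu/3},\qquad \Pr[Z\le\mu/2]\le e^{-\mu/8},\qquad \Pr[Z\ge t]\le(e\mu/t)^t.$$
We also use Hoeffding's inequality, basic properties of the entropy H, and Harris's inequality [Har60]. The last says that under a product measure on the subsets of a finite set, the measure of an intersection of down-closed families is at least the product of their measures.

## 2. Cliques: proof of Theorem 1

Fix an S-bit one-pass algorithm that always outputs a clique. We construct a simple stream with ω ≥ n/4 on which its output has size O(S/n + log n).

For a graph X on V, let X_e indicate whether the pair e is an edge. Let M(X) be the state after reading the edges of X in lexicographic order.

For K ⊆ V, call a pair e ⊆ K *K-pinned in X* if the following holds: every graph X′ with M(X′) = M(X) that agrees with X on all other pairs inside K also agrees with X on e. The graph X′ may differ from X on pairs not inside K.

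**Lemma 4.** Let X be a uniformly random graph, and let K be an independently chosen uniformly random set of k = ⌈n/2⌉ vertices. The expected number of K-pinned pairs is at most S.

*Proof.* Fix W ⊆ V of size k−2, and let Y list the bits X_f for all pairs f meeting W. The remaining $q=\binom{n-k+2}{2}$ bits are uniform and independent of Y. Since M = M(X) has entropy at most S,
$$\sum_{e\subseteq V\setminus W}H(X_e\mid M,Y)\ \ge\ H\big((X_e)_{e\subseteq V\setminus W}\mid M,Y\big)\ \ge\ q-S.$$
Every pair in W ∪ e other than e meets W. So whenever e is (W ∪ e)-pinned, the observed value of (M,Y) determines X_e. Hence
$$H(X_e\mid M,Y)\le 1-\Pr[e\text{ is }(W\cup e)\text{-pinned}],$$
and these q probabilities sum to at most S.

Now choose W uniformly, and then e ⊆ V∖W uniformly. Then W ∪ e is a uniform k-set and e is a uniform pair in it. The expected number of pinned pairs is therefore at most $\binom k2S/q\le S$. ∎

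With probability 1−o(1), the random graph X has the following property.

> (∗) In every set of t ≥ 16L+1 vertices, between 1/4 and 3/4 of the pairs are edges.

Indeed, by Hoeffding's inequality a given t-set fails with probability at most 2e^{−t(t−1)/16} ≤ 2e^{−tL}, and there are at most 2^{tL} such sets.

By Lemma 4 and Markov's inequality, we can fix X and K so that (∗) holds and at most 2S pairs are K-pinned. Delete from K every vertex lying in more than 16S/n of these pairs. At most n/4 vertices are deleted, so the remaining set K′ has size at least n/4.

Feed the algorithm X, followed by all pairs inside K′ that are not edges of X. This stream is simple, and K′ is a clique of the resulting graph. Let Q be the output.

*Every edge e of X inside Q ∩ K′ is K-pinned.* Otherwise there is a graph X′ with M(X′) = M(X) that omits e and agrees with X elsewhere inside K. Then X′ followed by the same second part is a simple stream. It produces the same output Q but does not contain e, which is a contradiction.

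Thus X[Q ∩ K′] has maximum degree at most 16S/n, and (∗) gives
$$|Q\cap K'|\le\max\{16L+1,\ 64S/n+1\}.$$
The set Q∖K′ is a clique of X, so (∗) also gives |Q∖K′| ≤ 16L+1. For a β-approximation we conclude that
$$\frac n{4\beta}\le|Q|\le\frac{64S}{n}+34L.$$
If β ≤ n/(272L), then 34L ≤ n/(8β), and so S ≥ n²/(512β). This proves Theorem 1. ∎

## 3. Independent sets: proof of Theorem 2

### 3.1 Certified non-edges

Fix a one-pass β-approximation for simple streams. For a state σ reachable by a simple stream, let C(σ) be the set of pairs that occur in no simple stream leading to σ. We call these pairs *certified*. Shrinking such a set step by step is the framework of Assadi, Chen and Sun [ACS22]; see also [Sto23, Ye25].

To *offer* a pair means to insert it if it is currently certified, and to do nothing otherwise.

**Lemma 5.** Any sequence of offers produces a simple stream. The certified set never grows, and a pair is not certified after it has been offered. Every pair inside the algorithm's output is certified.

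*Proof.* Suppose e ∈ C(σ), and inserting e leads to σ′. Appending e to any simple stream leading to σ gives a simple stream leading to σ′. Hence C(σ′) ⊆ C(σ)∖{e}, which proves the first two sentences. The output at σ must be independent for every simple stream leading to σ, which proves the last. ∎

It therefore suffices to empty the certified set while preserving an independent set of size greater than β.

Our adversary holds many secret random colourings of V and protects their colour classes. It gives up protection for a vertex in a colouring only when its colour there is unusually predictable. Predictions are made from at most two states of the algorithm, never from the whole history. This keeps the total loss over all steps to a constant fraction of the vertices.

### 3.2 The random colourings

Let d be the largest power of two with 66βd < n. Then
$$L^5/132\le n/(132\beta)\le d<n.$$
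Put ε = 1/2000, and suppose for a contradiction that **S ≤ εnd**.

Let λ₀ be the power of two in [L, 2L), and put ℓ = λ₀d and δ = 1/(48L). We consider arrays $x\in[d]^{V\times[\ell]}$, where x_{v,i} is the colour of v in column i. For R ⊆ V write
$$R(i,c)=\{u\in R:x_{u,i}=c\}.$$
Call (i,c) *skewed for R* if |R(i,c)| differs from |R|/d by more than δ|R|/d. Finally, let
$$\mathcal W=\{4,8,16,\dots,8d^2\},\qquad \kappa_w=\min\{2^w,d^{1/4}\}\quad(w\in\mathcal W).$$

**Lemma 6.** There is an absolute constant c₁ such that a uniformly random array has both of the following properties with probability 1−o(1).

**(T1)** Let J ⊆ [ℓ], and let (R_i)_{i∈J} be vertex sets of size at least d³/4 with R_i ⊇ R_{i′} whenever i < i′. Then at most c₁dL⁴ pairs (i,c) ∈ J×[d] are skewed for R_i.

**(T2)** Let w ∈ 𝒲, let I ⊆ [ℓ] have size d/16, and let N ⊆ V have size at most wd. Then at most d²/(16κ_w²) pairs (i,c) ∈ I×[d] satisfy |N(i,c)| > 8w.

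*Proof.* For (T1), put a = ⌈30dL/δ²⌉ = O(dL³). Suppose some chain has more than 2La skewed pairs. By pigeonhole there are a power of two D ≥ d³/4 and a set A of exactly a pairs (i,c) such that all of them are skewed in the same direction and all have D ≤ |R_i| < 2D.

There are at most 2^{ℓd} ≤ 2^D choices of A. The sets R_i relevant to A are specified by listing at most 2D vertices, each with the last index at which it is present. This gives at most (nℓ+1)^{2D} ≤ 2^{6DL} choices.

For fixed choices, the sum $\sum_{(i,c)\in A}|R_i(i,c)|$ is a sum of independent indicators, namely those of the events (i,x_{u,i}) ∈ A for u ∈ R_i. Its mean is at least aD/d. The probability that it deviates by more than a δ fraction of its mean is at most
$$2e^{-\delta^2aD/(3d)}\le2e^{-10DL}.$$
A union bound over the choices and over D proves (T1).

For (T2), fix w and put a = ⌈d²/(16κ_w²)⌉. Note that a ≥ d^{3/2}/16 ≥ dL. A violation gives sets I, N and a set A ⊆ I×[d] of size a with
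$$\sum_{(i,c)\in A}|N(i,c)|>8wa.$$
For fixed I, N, A, this is a sum of independent indicators with mean at most wa. So the inequality has probability at most (e/8)^{8wa} ≤ 2^{−12wa}.

There are at most 2^ℓ(n+1)^{wd} ≤ 2^{4wa} choices of (I,N), and then at most (eκ_w²)^a ≤ 2^{4wa} choices of A. The total failure probability is at most $\sum_w2^{-4wa}=o(1)$. ∎

Call an array *typical* if it satisfies (T1) and (T2). From now on, **x is a uniformly random typical array**. Order its cells (v,i) lexicographically, so that all rows u < v precede row v.

**Lemma 7 (prediction).** Let M = M(x) take at most 2^b values. For each cell (v,i), let B_{v,i} ⊆ [d] be a function of M and of the entries preceding that cell. Suppose that $\sum_{v,i}|B_{v,i}|\le\mu d$ for every typical x. Let Z be the number of cells with x_{v,i} ∈ B_{v,i}. Then, for every κ > 1,
$$\mathbb E Z\le\frac{b+1+2\kappa\mu}{\log\kappa}.$$

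*Proof.* For each possible value m of M, define sets $B^m_{v,i}$ using m in place of M, and put
$$F_m(x)=\prod_{v,i}\frac{\kappa^{\mathbf 1[x_{v,i}\in B^m_{v,i}]}}{1+(\kappa-1)|B^m_{v,i}|/d}.$$
Under the uniform distribution on all arrays, each factor has conditional expectation 1 given the preceding entries. So F_m has expectation 1 under that distribution. At least half of all arrays are typical, so F_m has expectation at most 2 over typical arrays.

For typical x we have $\kappa^Z\le e^{\kappa\mu}F_{M(x)}(x)\le e^{\kappa\mu}\sum_mF_m(x)$. Therefore $\mathbb E\kappa^Z\le2^{b+1}e^{\kappa\mu}$, and Jensen's inequality finishes the proof. ∎

### 3.3 The adversary

The adversary maintains a shrinking set I of *live* columns and a growing set of *blocked* cells. Initially no cell is blocked.

A pair of vertices u < v is *protected* if x_{u,i} = x_{v,i} for some live column i such that (v,i) is unblocked. Each *step* blocks some cells and then offers all unprotected pairs in lexicographic order. Protection is never regained, so a pair that is currently protected has never been offered.

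For the current state σ, define
$$N_v=\{u<v:uv\in C(\sigma)\}.$$
By Lemma 5 these sets only shrink. After any step, every pair uv with u ∈ N_v is protected.

To choose the live columns, take a uniformly random ordering of [ℓ], independently of x. The live set is always an initial segment of this ordering, of a prescribed size. Let i\* be the first column in the ordering. The steps use the live columns only as a set, which has two consequences.

1. Conditioned on the live sets used so far, x is still a uniform typical array, and all states so far are functions of x. We always apply Lemma 7 under this conditioning.
2. Conditioned on x and on the live sets used so far, i\* is uniform in the current live set I. So if a step blocks z cells of live columns in expectation, it blocks z/|I| cells of column i\* in expectation.

### 3.4 First stage: reducing |N_v| to 8d³

This stage has phases λ = λ₀, λ₀/2, …, 1, so there are at most 2 log L phases. Phase λ has λd live columns and consists of 6λ steps.

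In each step we *scan* every vertex v with |N_v| > 8^λd³. A scan starts with R = N_v and visits the live columns i in increasing numerical order:

- if (i,x_{v,i}) is skewed for R, block (v,i) and leave R unchanged;
- otherwise, remove R(i,x_{v,i}) from R.

The scan ignores whether a cell was blocked in an earlier step. After all the scans, the unprotected pairs are offered.

Consider one step. Let σ and σ′ be the states before and after it, and let N_v and N′_v be the corresponding sets. Each column removes at most a 2/d fraction of R, so throughout a scan
$$|R|\ge(1-2/d)^{\lambda d}|N_v|\ge8^{-\lambda}|N_v|>d^3.\tag{1}$$

For the analysis, call a scanned cell (v,i) *marked* if, when the scan reaches it, |R ∩ N′_v| ≥ |R|/4 and (i,x_{v,i}) is skewed for R ∩ N′_v. Put η = 6ε/log L.

**Claim A.** In one step, the expected number of cells blocked and the expected number of cells marked are each at most ηnd.

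*Proof.* Take M = (σ,σ′). When the scan of v reaches column i, the sets R and R ∩ N′_v are determined by M and the entries preceding (v,i). They contain only vertices u < v, so their skewed colours in column i are determined as well.

To count blocked cells, let B_{v,i} be the set of colours c with (i,c) skewed for R. To count marked cells, let it be the set of colours c with (i,c) skewed for R ∩ N′_v, provided |R ∩ N′_v| ≥ |R|/4. In all other cases, including unscanned cells, let it be empty.

For both counts, (1) and (T1) give $\sum_i|B_{v,i}|\le c_1dL^4$ for every v. Apply Lemma 7 with b = 2S, μ = c₁nL⁴ and κ = √L. Each expectation is at most
$$\frac{2\varepsilon nd+1+2c_1nL^{4.5}}{\frac12\log L}\le\eta nd,$$
because d ≥ L⁵/132 and n is large. ∎

Say that v *stalls* in a step if it is scanned and |N′_v| > |N_v|/2.

**Claim B.** A vertex that stalls has at least d/16 marked cells in that step.

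*Proof.* Follow the ratio φ = |R ∩ N′_v|/|R| during the scan of v. It starts above 1/2.

If u remains in R at the end of the scan, then (v,i) is blocked for every live column i in which u and v agree. So uv is unprotected and u ∉ N′_v. Hence φ ends at 0.

Consider the columns up to and including the one at which φ first falls below 1/4. Over these columns, φ drops by more than 1/4 in total. At a column where R changes, let y and y′ be the fractions removed from R and from R ∩ N′_v. Then
$$\frac{1-\delta}d\le y\le\frac{1+\delta}d,\qquad \varphi y'\le y,$$
and φ drops by φ(y′−y)/(1−y).

This drop is always at most y/(1−y) ≤ 2/d. If the cell is unmarked, then y′ ≤ (1+δ)/d, and the drop is at most 3δ/d. The unmarked cells thus contribute at most 3δλ ≤ 1/8 in total. The marked cells contribute more than 1/8, so there are at least d/16 of them. ∎

By Claims A and B, at most 16ηn vertices stall per step in expectation. Call a vertex *lost* if, in some phase λ, it stalls in more than 3λ of the 6λ steps. Markov's inequality gives
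$$\mathbb E[\#\text{ lost vertices}]\le(2\log L)\cdot32\eta n=384\varepsilon n.\tag{2}$$

Suppose v is not lost and begins phase λ with |N_v| ≤ 8^{2λ}d³. In each of at least 3λ steps, either |N_v| is already at most 8^λd³ or it is at least halved. So v ends the phase with |N_v| ≤ 8^λd³, which is the hypothesis for the next phase. The hypothesis holds initially because n ≤ 8^{2λ₀}. Therefore every vertex that is not lost ends the first stage with |N_v| ≤ 8d³.

By Claim A, a step of phase λ blocks at most ηn/λ cells of column i\* in expectation. Hence
$$\mathbb E[\#\text{ cells of column }i^*\text{ blocked in the first stage}]\le(2\log L)\cdot6\eta n=72\varepsilon n.\tag{3}$$

### 3.5 Second stage: reducing |N_v| to O(d)

Now keep only d/16 live columns. Perform one step for each w ∈ 𝒲, in decreasing order, using the following rule.

> For every v with |N_v| ≤ wd, block each cell (v,i) in a live column for which |N_v(i,x_{v,i})| > 8w.

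For such a vertex v, each unblocked live column protects at most 8w pairs uv with u ∈ N_v. So after the step,
$$|N_v|\le(d/16)\cdot8w=wd/2.$$
The first step has wd = 8d³. By induction, the rule applies in every step to every vertex that is not lost.

To bound the number of cells blocked in step w, apply Lemma 7 with M equal to the state before the step. For live i and |N_v| ≤ wd, let B_{v,i} = {c : |N_v(i,c)| > 8w}. Otherwise let B_{v,i} be empty. By (T2) we may take μ = nd/(16κ_w²). With κ = κ_w, the expected number of cells blocked in column i\* is at most
$$\frac{16}{d}\cdot\frac{S+1+nd/(8\kappa_w)}{\log\kappa_w}\le n\cdot\frac{32\varepsilon+2/\kappa_w}{\log\kappa_w}.$$
Since |𝒲| = 2 log d + 2, we have
$$\sum_w\frac1{\log\kappa_w}\le\sum_w\frac1w+\frac{4|\mathcal W|}{\log d}\le10,\qquad \sum_w\frac2{\kappa_w\log\kappa_w}\le\sum_w\frac2{w2^w}+o(1)\le0.04.$$
Consequently,
$$\mathbb E[\#\text{ cells of column }i^*\text{ blocked in the second stage}]\le(320\varepsilon+0.04)n.\tag{4}$$

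### 3.6 Conclusion

The bounds (2), (3) and (4) sum to (776ε + 0.04)n < n/2. Fix an outcome in which at least n/2 vertices v are not lost and have (v,i\*) unblocked. Among them, choose a set U of at least n/(2d) vertices that share one colour in column i\*.

All pairs inside U are protected, so U is independent in the graph inserted so far.

The last step had w = 4 and did not block (v,i\*) for any v ∈ U. Hence |N_v ∩ U| ≤ 32 for every v ∈ U. Colouring U greedily in increasing order therefore splits it into at most 33 sets, none of which contains a certified pair. The largest of these sets, K, satisfies
$$|K|\ge\frac n{66d}>\beta.$$

Finally, offer every pair not contained in K. The stream is simple, K is still independent, and no pair is certified. By Lemma 5 the output has at most one vertex, although α > β. This is a contradiction.

Therefore S > εnd ≥ n²/(264000β), which proves Theorem 2. ∎

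## 4. Several passes and value estimation

We combine random subsets of blocks, as in [Did26], with the idea of fixing only the messages entering and leaving each player, as in the strong fooling sets of Chakrabarti and Kale [CK16].

Fix *blocks* B₁,…,B_m ⊆ V, each of size b. A *configuration* consists of one subset of each block. Let ν_j be the distribution on subsets of B_j that includes each element independently with probability ρ. Let ν = ν₁×…×ν_m.

An *input* y = (y¹,…,y^p) gives a configuration to each of p players. Its stream is a concatenation of p segments, where the i-th segment depends only on i and y^i.

**Lemma 8.** Consider any distribution on inputs under which each y^i has law ν. Let 𝒩 be a set of inputs of probability at least 1/2. Suppose a deterministic P-pass, S-bit algorithm satisfies
$$2PS+\log(4p)\le\frac{m\rho b}{8p}.\tag{5}$$
Then it gives the same output on some y ∈ 𝒩 and on some input z for which $|\bigcap_{i=1}^p z^i_j|>\rho b/2$ for some j.

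*Proof.* The *local transcript* τ_i lists the states at the start and end of segment i in every pass. It has at most 2^{2PS} possible values. Let F_i(τ) be the set of configurations for player i whose segment, in each pass, takes the start state listed in τ to the end state listed in τ.

Put θ = 2^{−2PS}/(4p). Since τ_i = τ implies y^i ∈ F_i(τ),
$$\Pr[\nu(F_i(\tau_i))<\theta]\le2^{2PS}\theta=\frac1{4p}.$$
So we can fix y ∈ 𝒩 for which every F_i = F_i(τ_i) has measure at least θ. By induction along the run, every input in F₁×…×F_p leads to the same final state as y.

Let 𝒟_{ij} be the family of subsets of B_j that are contained in the j-th component of some member of F_i. This family is down-closed. Also F_i ⊆ ∏_j 𝒟_{ij}, so ∏_j ν_j(𝒟_{ij}) ≥ θ. Multiplying over i shows that some j satisfies ∏_i ν_j(𝒟_{ij}) ≥ θ^{p/m}. By Harris's inequality and (5),
$$\nu_j\Big(\bigcap_i\mathcal D_{ij}\Big)\ge\theta^{p/m}\ge2^{-\rho b/8}>e^{-\rho b/8}.$$
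The sets of size at most ρb/2 have total measure at most e^{−ρb/8}. So the intersection contains a set K with |K| > ρb/2. For each i, choose z^i ∈ F_i with K ⊆ z^i_j. ∎

Say that player i *covers* a pair if both its vertices lie in y^i_j for some j. Call an input *balanced* if every pair is covered by at most p/2 players.

**Lemma 9.** Let 1 ≤ k ≤ n/8. There are blocks, parameters p = O(log n) and ρ, and an input distribution as in Lemma 8 such that:

- the input is balanced with probability 1−o(1);
- ρb/2 ≥ k;
- mρb/p = Ω(n²/(k log n)).

If k ≤ n^{1−γ} for a fixed γ > 0, the last bound can be improved to Ω_γ(n²/k).

*Proof.* In general, take every block to be V, and put
$$\rho=2k/n,\qquad m=\lfloor1/(16\rho^2)\rfloor,\qquad p=\lceil3L\rceil.$$
Choose the players' configurations independently. A player covers a given pair with probability at most mρ² ≤ 1/16. So more than p/2 players cover it with probability at most 2^p·16^{−p/2} ≤ n^{−3}. A union bound over pairs gives the first property. Also ρb/2 = k and mρb ≥ n²/(64k).

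For k ≤ n^{1−γ}, we use the standard polynomial construction of blocks that cover each pair only a few times. Packings of this kind are used in [HSSW12]. Put r = ⌈2/γ⌉, p = 2r and ρ = 1/p. By Bertrand's postulate, choose a prime q with
$$n/(8pk)\le q\le n/(4pk).$$
For large n we have q^r ≥ n.

Let b = ⌊n/q⌋. Choose b distinct polynomials over 𝔽_q of degree less than r with zero constant term, and add every constant to each of them. Identify the resulting bq ≤ n polynomials with distinct vertices. For each (s,t) ∈ 𝔽_q², form the block {f : f(s) = t}. There are m = q² blocks, each of size exactly b, and two vertices share at most r−1 blocks.

Independently for every block B_j and every v ∈ B_j, choose one player i uniformly at random and put v in y^i_j. Each y^i then has law ν. Each pair is covered by at most r−1 players, so the input is always balanced. Finally, b ≥ n/(2q) ≥ 2pk, which gives ρb/2 ≥ k and mρb/p ≥ n²/(16p³k). ∎

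**Proof of Theorem 3(b).** Use Lemma 9 with k = β. Each player inserts all pairs that it does not cover.

A balanced input produces the complete graph, so α = 1. The input z of Lemma 8 produces a graph in which $\bigcap_i z^i_j$ is independent, so α > β. A β-estimator cannot give the same answer on both.

Hence (5) fails. The term log(4p) is negligible compared with the right side of (5), so PS = Ω(n²/(βΛ)). ∎

**Proof of Theorem 3(a).** Use Lemma 9 with k = 3βL ≤ n/8. If β ≤ n^{1−γ}, then k ≤ n^{1−γ/2} for large n, so the improved bound applies.

Assign to each pair an *owner*, chosen independently and uniformly among the players. This is a p-player version of the random base graph in [Did26]. Let G(y) consist of the pairs that are covered by their owners.

For a fixed balanced y, the pairs belong to G(y) independently, each with probability at most 1/2. With t = ⌊3L⌋+1, the probability that G(y) has a t-clique is at most n^t·2^{−t(t−1)/2} = o(1). By averaging, we can fix the owners so that
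$$\mathcal N=\{y:\omega(G(y))\le3L\}$$
has probability at least 1/2.

For the clique problem, each player inserts the pairs that it owns and covers, which produces G(y). For the independent set problem, each player inserts the pairs that it owns and does not cover, which produces the complement of G(y). In both cases the stream is simple for every input, and OPT = ω(G(y)).

If (5) held, Lemma 8 would give inputs y and z with the same answer. Here OPT ≤ 3L on y. On z, every player covers every pair inside $\bigcap_i z^i_j$, so OPT > 3βL. This is impossible for a β-estimator. So (5) fails, and PS = Ω(n²/(βΛL)). ∎

**Corollary 10.** For 1 ≤ β ≤ n/8, every deterministic one-pass β-approximation for maximum independent set on simple streams uses Ω(n²/(β log n)) bits.

*Proof.* Given a stream with repeated edges, offer each arriving edge to the algorithm. This needs no extra states, since the certified set is a function of the state.

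By Lemma 5, the output is independent in the whole input graph. The inserted graph is a subgraph of the input graph, so its independence number is at least that of the input graph. The size of the output is therefore a β-estimate of α, and Theorem 3(b) applies. ∎
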